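\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsrefs}

\newcommand\cee{\mathfrak{c}}
\newcommand\ess{\mathfrak{s}}
\newcommand\nonM{\operatorname{non}(\mathcal M)}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}

\title{On products of compact pseudoradial spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{pseudoradial, sequentially compact, product, ccc forcing}
\subjclass{54A35, 54D30, 54D55, 54B10}

\begin{document}

\begin{abstract}
Gerlits and Nagy asked whether the product of two compact pseudoradial
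spaces must be pseudoradial. We do not decide this in ZFC, but we prove
that no ccc forcing over a model of GCH can produce a counterexample,
however large it makes the continuum. We do so by determining exactly
which compact spaces are pseudoradial in these models. The results are
as follows.
\begin{itemize}
\item In every ccc extension of a model of $2^{\aleph_0}=\aleph_1$ and
$2^{\aleph_1}=\aleph_2$, a compact space is pseudoradial if and only if
it is sequentially compact and cannot be mapped onto
$[0,1]^{\omega_2}$. Countable products of compact pseudoradial spaces
are pseudoradial there.
\item In the same models, all compact sequentially compact spaces are
pseudoradial if and only if $\ess\le\aleph_2$.
\item If there is a non-meager set of reals of cardinality $\aleph_1$,
then every compact sequentially compact space is pseudoradial.
\item If there is a Suslin tree, then every compact sequentially
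compact space is pseudoradial or can be mapped onto $[0,1]^{\omega_2}$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

All spaces in this paper are Hausdorff, maps between spaces are
continuous, and $I$ is the unit interval. A transfinite sequence
converges to $x$ if each neighborhood of $x$ contains a tail of it. A
set is \emph{radially closed} if it contains the limits of all its
convergent transfinite sequences. Here it is enough to consider
sequences whose length is a regular cardinal. A space is
\emph{pseudoradial} if its radially closed sets are closed. This
property passes to closed subspaces and to quotients, and for compact
spaces it implies sequential compactness. We abbreviate ``compact and
sequentially compact'' by CSC.

Two old problems about this class are to recognize the pseudoradial
spaces among the CSC spaces, and to decide whether the product of two
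compact pseudoradial spaces is pseudoradial. The second is due to
Gerlits and Nagy \cite{GN}. In ZFC the product is known to be
pseudoradial if one factor is radial (Frol\'{\i}k and Tironi \cite{FT})
or, more generally, semi-radial (Bella and Gerlits \cite{BG}).

Both problems have simple answers when the continuum is small.
\v{S}apirovski\u{\i} \cite{Sap} proved from CH that every CSC space is
pseudoradial, and Juh\'asz and Szentmikl\'ossy \cite{JS} weakened the
hypothesis to $\cee\le\aleph_2$. This is the criterion by which Dow and
Juh\'asz \cite{DJ} verify that their large separable compact spaces are
pseudoradial. It is not a theorem of ZFC, since the cube of weight
$\aleph_2$ can be sequentially compact without being pseudoradial
\cite{JS}.

Less has been known when $\cee>\aleph_2$. Dow, Juh\'asz, Soukup and
Szentmikl\'ossy \cite{DJSS} showed that CSC spaces are pseudoradial
after Cohen reals are added to a model of CH. Bella, Dow and Tironi
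\cite{BDT} brought out the role of the cube $I^{\omega_2}$: if it is
not pseudoradial, then a compact space is pseudoradial as soon as its
closed separable subspaces are. The work closest to ours is that of
Barriga-Acosta and Dow \cite{BD} on weak pseudoradiality, a property
which concerns the closures of countable sets. They show that all CSC
spaces have this property in extensions of a model of
$\mathrm{GCH}+\square$ by a poset that has finally property K. Assuming
$\ess\le\aleph_2$, they also show that a weakly pseudoradial product of
two compact pseudoradial spaces is pseudoradial.

We prove, with no assumption about separable subspaces, that a CSC
space which cannot be mapped onto $I^{\omega_2}$ is pseudoradial,
provided that any one of the following holds:
\begin{enumerate}
\item[(S)] there is a Suslin tree;
\item[(M)] there is a non-meager set of reals of cardinality
$\aleph_1$, that is, $\nonM=\aleph_1$;
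\item[(C)] the universe is a ccc forcing extension of a model of CH.
\end{enumerate}
None of these bounds the continuum, and the poset in (C) is arbitrary.
As a result, both problems are solved in all ccc extensions of models
of GCH and in all models of (M). Their status in ZFC is left open.

The obstacle in the separable case is that a radially closed set need
not contain the ultrafilter limits of its countable subsets. We
therefore work only with limits along convergent subsequences, but we
apply them to decreasing chains of closed sets instead of points.
Section 2 shows that $\omega_1$ rounds of this operation can take care
of arbitrarily many continuous functions, given a suitable supply of
approximations. Sections 3 and 4 provide the approximations, and
Section 5 draws the conclusions.

For forcing we refer to \cite{Kunen}. We use the standard facts that
$I^\kappa$ is sequentially compact exactly when $\kappa<\ess$, that
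sequential compactness is countably productive \cite{vD}, and that
$\ess\le\nonM$ \cite{Blass}.

\section{Towers in radially closed sets}

This section is in ZFC. Fix a CSC space $Z$ and a set $A\subset Z$ that
is radially closed but not closed. Closures are taken in $Z$. Every
$\omega$-sequence from $A$ has a subsequence converging to a point of
$A$, so $A$ is countably compact.

Since $A$ is not compact, it has a centered family of relatively closed
subsets with empty intersection. Let $\{C_\alpha:\alpha<\lambda\}$ be
such a family with the cardinal $\lambda$ as small as possible. The
sets
\[
F^*_\alpha=\bigcap_{\beta\le\alpha}C_\beta\qquad(\alpha<\lambda)
\]
are non-empty and decreasing, and they have empty intersection. The
same is true of any cofinal subsequence, so $\lambda$ is regular. By
countable compactness, $\lambda\ge\omega_1$.

\begin{definition}
A \emph{tower} is a decreasing sequence
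$F=\langle F_\alpha:\alpha<\lambda\rangle$ of non-empty relatively
closed subsets of $A$. We write $F\le F'$, and say that $F$ is
\emph{below} $F'$, if every $F'_\alpha$ contains some $F_\beta$. For a
tower $F$ and a map $g:Z\to I$ let
\[
L(F)=\bigcap_{\alpha<\lambda}\overline{F_\alpha}
\qquad\text{and}\qquad
\osc(g,F)=\diam g[L(F)].
\]
We say that $F$ \emph{settles} $g$ if $\osc(g,F)=0$.
\end{definition}

The set $L(F)$ is compact and non-empty, and each of its neighborhoods
contains some $F_\alpha$. If $F\le F'$ then $L(F)\subset L(F')$, so $F$
settles every map that $F'$ settles.

\begin{proposition}\label{basic}
Towers have the following properties.
\begin{enumerate}
\item Every decreasing sequence of towers of length at most $\omega_1$
has a lower bound.
\item If a $G_{\omega_1}$-subset $E$ of $Z$ meets $L(F)$, then there is
a tower $F'\le F$ with $L(F')\subset E$.
\item If $F\le F^*$, then $L(F)$ has more than one point.
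\end{enumerate}
\end{proposition}

\begin{proof}
(1) Given a decreasing sequence $\langle F^i:i<\nu\rangle$, where
$0<\nu\le\omega_1$, put
\[
F_\alpha=\bigcap\{F^i_\alpha: i<\nu\text{ and }i\le\alpha\}.
\]
This is the intersection of a centered family of fewer than $\lambda$
relatively closed sets, so it is not empty. We have
$F_\beta\subset F^i_\alpha$ whenever $\beta\ge\max(\alpha,i)$, so $F$
is a lower bound.

(2) Pick $z\in E\cap L(F)$ and closed neighborhoods $N_i$ of $z$, for
$i<\omega_1$, whose intersection is contained in $E$. Put
\[
F'_\alpha=F_\alpha\cap\bigcap\{N_i:i<\omega_1\text{ and }i\le\alpha\}.
\]
As $z\in\overline{F_\alpha}$, the sets $F_\alpha\cap N_i$ form a
centered family. Hence $F'_\alpha\ne\emptyset$ as before.

(3) Suppose that $L(F)=\{z\}$. Any choice of points
$z_\alpha\in F_\alpha$ converges to $z$, and so $z\in A$. Since
$z\in L(F^*)$, we get $z\in A\cap\overline{F^*_\alpha}=F^*_\alpha$ for
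all $\alpha<\lambda$, which is impossible.
\end{proof}

We will eventually contradict (3). The following operation is our
substitute for ultrafilter limits. Here ``almost all'' means all but
finitely many.

\begin{proposition}\label{limit}
For every sequence $\langle K^n:n\in\omega\rangle$ of towers there is a
tower $K$ such that, for all towers $F$ and all maps $g:Z\to I$,
\begin{enumerate}
\item if almost all $K^n$ are below $F$, then $K\le F$;
\item if almost all $K^n$ settle $g$, then $K$ settles $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose points $z_n\in L(K^n)$. After passing to a subsequence we may
assume that they converge to a point $z$. Define
\[
K_\alpha=A\cap\bigcap_{m\in\omega}
\overline{\bigcup_{n\ge m}K^n_\alpha}.
\]
These sets are decreasing and relatively closed, and they are non-empty
because $A$ is countably compact.

Suppose that $K^n\le F$ for all $n\ge m$, and let $\alpha<\lambda$. As
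$\lambda$ has uncountable cofinality, there is a single $\beta<\lambda$
with $K^n_\beta\subset F_\alpha$ for all $n\ge m$. Since $F_\alpha$ is
closed in $A$, it contains $K_\beta$. This proves (1).

Suppose that $K^n$ settles $g$ for all $n\ge m$, and let
$\varepsilon>0$. For these $n$, the open set
\[
U_n=\{y\in Z:|g(y)-g(z_n)|<\varepsilon\}
\]
contains $L(K^n)$. Again there is a single $\beta<\lambda$ with
$K^n_\beta\subset U_n$ for all $n\ge m$. The values $g(z_n)$ converge
to $g(z)$, so $|g(y)-g(z)|\le\varepsilon$ for all
$y\in\overline{K_\beta}$. As $\varepsilon$ was arbitrary, $g$ has
constant value $g(z)$ on $L(K)$.
\end{proof}

We call any tower with these two properties a \emph{limit} of the
sequence $\langle K^n:n\in\omega\rangle$.

\begin{definition}
Let $\mathcal G$ be a set of maps from $Z$ to $I$. A \emph{settling
sequence for $\mathcal G$ below $F$} is a sequence
$\langle F^i:i<\omega_1\rangle$ of towers below $F$ such that each
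$g\in\mathcal G$ is settled by $F^i$ for all but countably many $i$.
\end{definition}

The terms of a settling sequence need not be comparable, and the
constant value of $g$ on $L(F^i)$ may vary with $i$. The next result
removes this defect, whatever the cardinality of $\mathcal G$.

\begin{proposition}\label{ladder}
Suppose that there is a settling sequence for $\mathcal G$ below every
tower. Then below every tower there is a single tower that settles all
members of $\mathcal G$.
\end{proposition}

\begin{proof}
Given a tower $F$, we construct a decreasing sequence of towers
$\langle D^j:j<\omega_1\rangle$. As soon as $D^j$ is defined, we fix a
settling sequence $\langle D^{j,i}:i<\omega_1\rangle$ for $\mathcal G$
below it. Let $D^0=F$ and $D^{j+1}=D^j$. At a limit ordinal
$\delta<\omega_1$, choose an increasing sequence
$\langle j_n:n\in\omega\rangle$ cofinal in $\delta$, and let $D^\delta$
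be a limit of
\[
\langle D^{j_n,\delta}:n\in\omega\rangle .
\]
If $j<\delta$, then $D^{j_n,\delta}\le D^{j_n}\le D^j$ for almost all
$n$. So $D^\delta\le D^j$, and the recursion continues.

Now let $g\in\mathcal G$. For each $j<\omega_1$ choose $h(j)<\omega_1$
such that $D^{j,i}$ settles $g$ whenever $i\ge h(j)$. There is a limit
ordinal $\delta<\omega_1$ with $h(j)<\delta$ for all $j<\delta$. Every
term of the sequence used to define $D^\delta$ settles $g$, and hence
so does $D^\delta$. Therefore any lower bound of
$\langle D^j:j<\omega_1\rangle$ is as required, and one exists by
Proposition \ref{basic}(1).
\end{proof}

\section{Maps onto the cube of weight $\aleph_2$}

We continue in ZFC. If a CSC space cannot be mapped onto
$I^{\omega_2}$, we will find countably many $G_{\omega_1}$-sets such
that every real-valued map is nearly constant on one of them. The proof
is in the tradition of \v{S}apirovski\u{\i}'s constructions of maps
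onto cubes \cite{SapCubes}, and its first case uses the splitting
argument of \cite{JS}.

\begin{proposition}\label{small}
Let $H$ be a non-empty CSC space that cannot be mapped onto
$I^{\omega_2}$. Then there are non-empty closed $G_{\omega_1}$-subsets
$E_k$ of $H$, for $k\in\omega$, such that
\[
\inf_{k\in\omega}\diam f[E_k]=0\quad\text{for every map }f:H\to I.
\]
\end{proposition}

\begin{proof}
Assume that there are no such sets. For each $k\in\omega$ we construct
a decreasing sequence $\langle E^\xi_k:\xi<\omega_2\rangle$ of
non-empty closed $G_{\omega_1}$-sets. We start with $E^0_k=H$ and take
intersections at limit stages.

Given the sets $E^\xi_k$, our assumption yields a map $f:H\to I$ and an
integer $m>0$ with $\diam f[E^\xi_k]\ge 2/m$ for all $k$. For each $k$
there is then an $\ell<m$ such that $f[E^\xi_k]$ meets both
$[0,\ell/m]$ and $[(\ell+1)/m,1]$. So there is a finite partition
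$\mathcal N_\xi$ of $\omega$ and, for each $N\in\mathcal N_\xi$, a pair
of disjoint zero-sets both of which meet $E^\xi_k$ for all $k\in N$.

Below we will select a piece $N_\xi\in\mathcal N_\xi$ and a function
$e_\xi:N_\xi\to2$. Let $C^0_\xi,C^1_\xi$ be the pair of zero-sets
belonging to $N_\xi$, and put
\[
E^{\xi+1}_k=
\begin{cases}
E^\xi_k\cap C_\xi^{e_\xi(k)}&\text{if }k\in N_\xi,\\
E^\xi_k&\text{otherwise.}
\end{cases}
\]
At the end of the recursion, use compactness to pick points
$x_k\in\bigcap_{\xi<\omega_2}E^\xi_k$. They satisfy
\begin{equation}\label{sides}
x_k\in C_\xi^{e_\xi(k)}\quad\text{for all }\xi<\omega_2
\text{ and }k\in N_\xi .
\end{equation}

\emph{Case 1: $\cee=\aleph_1$.} List the infinite subsets of $\omega$,
with repetitions, as $\{y_\xi:\xi<\omega_2\}$. Select $N_\xi$ so that
$N_\xi\cap y_\xi$ is infinite, and let $e_\xi$ take both values
infinitely often on this set. By \eqref{sides}, the subsequence
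$\langle x_k:k\in y_\xi\rangle$ does not converge. This contradicts the
sequential compactness of $H$.

\emph{Case 2: $\cee\ge\aleph_2$.} Fix an independent family
$\{b_\gamma:\gamma<\omega_2\}$ of subsets of $\omega$. It generates a
free Boolean algebra. By Sikorski's extension theorem there is a
homomorphism $h$ from $\mathcal P(\omega)$ into the regular open
algebra of $2^{\omega_2}$ with
\[
h(b_\gamma)=\{u\in2^{\omega_2}:u(\gamma)=1\}
\quad\text{for all }\gamma<\omega_2 .
\]
For a finite partial function $\sigma$ from $\omega_2$ to $2$, let
$[\sigma]$ be the corresponding basic clopen set. As $\mathcal N_\xi$
is finite, we can select $N_\xi$ with $h(N_\xi)\ne\emptyset$. Choose
$\sigma_\xi$ with $[\sigma_\xi]\subset h(N_\xi)$, and then an ordinal
$\gamma_\xi<\omega_2$ outside
$\dom(\sigma_\xi)\cup\{\gamma_\eta:\eta<\xi\}$. For $k\in N_\xi$, let
$e_\xi(k)=1$ if and only if $k\in b_{\gamma_\xi}$.

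There is a set $S\subset\omega_2$ of cardinality $\aleph_2$ such that
the sets $\dom(\sigma_\xi)\cup\{\gamma_\xi\}$, for $\xi\in S$, form a
$\Delta$-system. The ordinals $\gamma_\xi$ are distinct, so by
shrinking $S$ we may assume that none of them lies in the root and that
the functions $\sigma_\xi$ agree on the root.

Let $a\subset S$ be finite and non-empty, and let $v:a\to2$. Then
\[
\sigma=\bigcup_{\xi\in a}
\bigl(\sigma_\xi\cup\{\langle\gamma_\xi,v(\xi)\rangle\}\bigr)
\]
is a function, and $[\sigma]$ is contained in the image under $h$ of
\[
\bigcap_{\xi\in a}\{k\in N_\xi:e_\xi(k)=v(\xi)\}.
\]
So this set has an element $k$, and \eqref{sides} gives
$x_k\in\bigcap_{\xi\in a}C_\xi^{v(\xi)}$.

By compactness, the natural map from the closed set
$\bigcap_{\xi\in S}(C^0_\xi\cup C^1_\xi)$ to $2^S$ is onto. Since $2^S$
maps onto $I^{\omega_2}$, Tietze's theorem gives a map of $H$ onto
$I^{\omega_2}$, a contradiction.
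\end{proof}

For the necessity half of our characterization we need to know that the
cube itself is not pseudoradial. The use of closed unbounded (cub) sets
for this purpose goes back to \cite{JS}. We include a proof of the
version that we need.

\begin{proposition}\label{cube}
The cube $I^{\omega_2}$ is not pseudoradial if $\ess\le\aleph_2$, or if
the universe is a ccc extension of a model of $2^{\aleph_1}=\aleph_2$.
\end{proposition}

\begin{proof}
In the first case the cube is not sequentially compact. In the second,
let $\{C_\xi:\xi<\omega_2\}$ list the cub subsets of $\omega_1$ in the
ground model. By the ccc, every cub contains some $C_\xi$. Apply this
to the cub of limit points of an uncountable set $S\subset\omega_1$. It
follows that $S\setminus C_\xi$ is uncountable for some $\xi$.

Fix a one-to-one function $r:\omega_1\to I$. Let $Y$ consist of those
$(\alpha,y)\in(\omega_1+1)\times I^{\omega_2}$ such that, for every
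$\xi<\omega_2$,
\[
\alpha\in\omega_1\setminus C_\xi\quad\text{implies}\quad
y(\xi)=r(\otp(C_\xi\cap\alpha)).
\]
The function $\alpha\mapsto\otp(C_\xi\cap\alpha)$ is locally constant
on the open set $\omega_1\setminus C_\xi$. Hence $Y$ is compact. Its
weight is at most $\aleph_2$, so it embeds as a closed subspace of
$I^{\omega_2}$.

The set $Y_0=\{(\alpha,y)\in Y:\alpha<\omega_1\}$ projects onto
$\omega_1$, so it is not closed. We check that it is radially closed.
Suppose that a sequence of points $(\alpha_i,y_i)\in Y_0$, of regular
length, converges to a point of $Y\setminus Y_0$. The ordinals
$\alpha_i$ converge to $\omega_1$, so the length is $\omega_1$ and the
set $S$ of these ordinals is uncountable. If $S\setminus C_\xi$ is
uncountable, then $y_i(\xi)$ takes uncountably many values. But a
convergent $\omega_1$-sequence in $I$ is eventually constant.
\end{proof}

\section{The existence of settling sequences}

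We return to the space $Z$ and the set $A$ of Section 2. Fix a map
$\pi:Z\to X$, where $X$ is a compact space that cannot be mapped onto
$I^{\omega_2}$, and let
\[
\mathcal G=\{f\circ\pi: f\text{ is a map from }X\text{ to }I\}.
\]
We show that each of (S), (M) and (C) yields settling sequences for
$\mathcal G$. The three proofs start from the same ZFC construction. A
subset $O$ of a tree is \emph{dense open} if it is upward closed and
every node has an extension in $O$.

\begin{proposition}\label{system}
Let $T$ be a rooted tree of height at most $\omega_1$ in which every
node has exactly $\aleph_0$ immediate successors. For every tower $F$
there are towers $K_t\le F$, for $t\in T$, such that $K_t\le K_s$
whenever $t$ extends $s$, and
\[
O(g,\varepsilon)=\{t\in T:\osc(g,K_t)<\varepsilon\}
\]
is dense open for all $g\in\mathcal G$ and $\varepsilon>0$.
\end{proposition}

\begin{proof}
Assign $F$ to the root. To a node on a limit level assign a lower bound
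of the towers assigned to its predecessors.

Suppose that $K_t$ is defined, and list the immediate successors of $t$
as $\{t_k:k\in\omega\}$. The space $H=\pi[L(K_t)]$ is CSC. It cannot be
mapped onto $I^{\omega_2}$, since such a map would extend to $X$. Take
sets $E_k\subset H$ as in Proposition \ref{small}, and write
$E_k=H\cap E'_k$ with $E'_k$ a $G_{\omega_1}$-subset of $X$. The set
$\pi^{-1}[E'_k]$ meets $L(K_t)$, so Proposition \ref{basic}(2) gives a
tower $K_{t_k}\le K_t$ with $\pi[L(K_{t_k})]\subset E_k$.

By the choice of the $E_k$, each $O(g,\varepsilon)$ contains an
immediate successor of every node. It is upward closed because the
towers decrease along $T$.
\end{proof}

\subsection{Suslin trees}

\begin{proposition}\label{suslin}
If there is a Suslin tree, then there is a settling sequence for
$\mathcal G$ below every tower $F$.
\end{proposition}

\begin{proof}
We may take a rooted Suslin tree $T$ in which every node has $\aleph_0$
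immediate successors. Apply Proposition \ref{system}. Each
$O(g,\varepsilon)$ contains a maximal antichain of $T$. This antichain
is countable, so $O(g,\varepsilon)$ contains all nodes above some
countable level. Letting $\varepsilon$ run through the numbers
$2^{-m}$, we see that $K_t$ settles $g$ for all $t$ above some
countable level. Choose a node $t_i$ on each level $i<\omega_1$. Then
$\langle K_{t_i}:i<\omega_1\rangle$ is a settling sequence.
\end{proof}

\subsection{Non-meager sets}

A non-meager set only guarantees that each map is taken care of by
\emph{some} of its points. We use limits to accumulate these successes.

\begin{proposition}\label{meager}
If $\nonM=\aleph_1$, then there is a settling sequence for $\mathcal G$
below every tower $F$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{system} to $T=\omega^{<\omega}$. Say that
$r\in\omega^\omega$ is \emph{good} for $g\in\mathcal G$ if
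\[
\lim_{k\to\infty}\osc\bigl(g,K_{s^\frown(r\restriction k)}\bigr)=0
\quad\text{for every }s\in T.
\]
For fixed $s$ and $\varepsilon$, the set of those $r$ for which some
$s^\frown(r\restriction k)$ lies in $O(g,\varepsilon)$ is dense and
open in $\omega^\omega$. So the reals that are good for $g$ form a
comeager set. Fix a non-meager set
$\{r_j:j<\omega_1\}\subset\omega^\omega$. For every $g\in\mathcal G$,
some $r_j$ is good for $g$.

By recursion on $i<\omega_1$, simultaneously for all $s\in T$, we
define towers $K^i_s$ such that
\begin{enumerate}
\item $K^i_s\le K_s$;
\item if $j<i$ and $r_j$ is good for $g$, then $K^i_s$ settles $g$.
\end{enumerate}
Let $K^0_s=K_s$. If $i$ is a limit ordinal, choose an increasing
sequence $\langle i_n:n\in\omega\rangle$ cofinal in $i$, and let
$K^i_s$ be a limit of $\langle K^{i_n}_s:n\in\omega\rangle$. Both
conditions follow from Proposition \ref{limit}.

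At a successor stage, let $K^{i+1}_s$ be a limit of
\[
\bigl\langle K^i_{s^\frown(r_i\restriction k)}:k\in\omega\bigr\rangle .
\]
For each $k$, almost all terms of this sequence are below
$K_{s^\frown(r_i\restriction k)}$, and hence so is $K^{i+1}_s$. This
gives (1), and it also gives (2) for $j=i$. If $j<i$ and $r_j$ is good
for $g$, then every term of the sequence settles $g$, and so the limit
does too.

Now $\langle K^i_\emptyset:i<\omega_1\rangle$ is a settling sequence
below $F$.
\end{proof}

\subsection{Extensions of models of CH}

A ccc extension may satisfy Martin's Axiom with $\cee>\aleph_1$, and
then both (S) and (M) fail. We use instead the tree of countable
sequences of the ground model.

\begin{proposition}\label{ccc}
Suppose that the universe is $W[G]$, where $W$ satisfies CH and $G$ is
generic for a poset $P$ that is ccc in $W$. Then there is a settling
sequence for $\mathcal G$ below every tower $F$.
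\end{proposition}

\begin{proof}
In $W[G]$, apply Proposition \ref{system} to
$T=(\omega^{<\omega_1})^W$. We first use the argument familiar from the
proof of Easton's lemma.

\begin{claim}\label{cover}
For every $g\in\mathcal G$ there is a dense open set $O\subset T$ such
that $O\in W$ and $K_t$ settles $g$ for all $t\in O$.
\end{claim}

\begin{proof}[Proof of Claim]
Choose in $W$ a sequence of names $\dot O_m$ for the sets
$O(g,2^{-m})$, and choose $p\in G$ forcing that all of them are dense
open subsets of $T$. In $W$ define
\[
O=\{t\in T: p\Vdash t\in\dot O_m\text{ for all }m\in\omega\}.
\]
Only the density of $O$ needs proof. We argue in $W$, where $T$ is
closed under unions of countable chains.

Fix $t\in T$ and $m\in\omega$. We recursively choose pairwise
incompatible conditions $p_j\le p$ and an increasing chain of nodes
$t_j\supset t$ such that $p_j\Vdash t_j\in\dot O_m$. At a countable
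stage $j$, stop if the conditions chosen so far form a maximal
antichain below $p$. Otherwise take $q\le p$ incompatible with all of
them. As $q$ forces that $\dot O_m$ is dense, there are $p_j\le q$ and
$t_j\supset t\cup\bigcup_{i<j}t_i$ with $p_j\Vdash t_j\in\dot O_m$.

By the ccc, we stop at a countable stage. The union $t'$ of the chosen
nodes is in $T$, and every $p_j$ forces $t'\in\dot O_m$. Hence
$p\Vdash t'\in\dot O_m$. Doing this successively for $m=0,1,\dots$ and
taking the union, we obtain an extension of $t$ in $O$.
\end{proof}

\begin{claim}\label{guess}
There are nodes $u_a\in T$, indexed by the finite sets
$a\subset\omega_1$, with the following property. For every dense open
$O\subset T$ in $W$ there is a $j<\omega_1$ such that $u_a\in O$
whenever $j\in a$.
\end{claim}

\begin{proof}[Proof of Claim]
Work in $W$. By CH we can write $T=\{s_\xi:\xi<\omega_1\}$ with
$s_0=\emptyset$. Let $T_\delta=\{s_\xi:\xi<\delta\}$. Again by CH, we
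can list as $\{\varphi_j:j<\omega_1\}$ all functions
$\varphi:T_\delta\to T_\delta$, for $0<\delta<\omega_1$, that satisfy
$t\subset\varphi(t)$ for every $t\in T_\delta$.

Given a finite set $a$, arrange the functions $\varphi_j$ with $j\in a$
so that their domains are non-decreasing. Apply them one after another,
starting from $\emptyset$. This is possible because the range of each
is contained in the domain of the next. The resulting node $u_a$
extends a value of $\varphi_j$ for each $j\in a$.

If $O$ is dense open, there is a countable $\delta>0$ such that every
node of $T_\delta$ has an extension in $O\cap T_\delta$. So the range
of some $\varphi_j$ is contained in $O$, and this $j$ is as required.
\end{proof}

Return to $W[G]$. Write each $i<\omega_1$ as the union of a
non-decreasing sequence of finite sets $a(i,n)$, and let $F^i$ be a
limit of
\[
\langle K_{u_{a(i,n)}}:n\in\omega\rangle .
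\]
Then $F^i\le F$. Given $g\in\mathcal G$, take $O$ as in Claim
\ref{cover} and then $j$ as in Claim \ref{guess}. If $i>j$, then
$j\in a(i,n)$ for almost all $n$. Thus almost all terms of the
displayed sequence settle $g$, and so $F^i$ settles $g$.
\end{proof}

\section{Compact pseudoradial spaces and their products}

We can now prove the theorem from which all our other results follow.

\begin{theorem}\label{main}
Assume one of \textup{(S)}, \textup{(M)} and \textup{(C)}. Let $X_j$,
for $j<\omega_1$, be compact spaces none of which can be mapped onto
$I^{\omega_2}$. Then every CSC subspace $Z$ of $\prod_{j<\omega_1}X_j$
is pseudoradial. In particular, every CSC space that cannot be mapped
onto $I^{\omega_2}$ is pseudoradial.
\end{theorem}

\begin{proof}
Suppose that $A\subset Z$ is radially closed but not closed, and use
the notation of Section 2. Let $\pi_j:Z\to X_j$ be the $j$-th
projection, and let $\mathcal G_j$ be the set of all maps $f\circ\pi_j$
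with $f:X_j\to I$. By Proposition \ref{suslin}, \ref{meager} or
\ref{ccc}, there is a settling sequence for $\mathcal G_j$ below every
tower. By Proposition \ref{ladder}, below every tower there is a tower
$F$ that settles all members of $\mathcal G_j$. Real-valued maps
separate the points of $X_j$, so $\pi_j$ is constant on $L(F)$.

Using Proposition \ref{basic}(1) at limit stages, we can therefore
construct a decreasing sequence of towers
$\langle F^j:j\le\omega_1\rangle$ such that $F^0=F^*$ and $\pi_j$ is
constant on $L(F^{j+1})$. Then $L(F^{\omega_1})$ is a single point,
contrary to Proposition \ref{basic}(3).
\end{proof}

\begin{theorem}\label{char}
The following hold in every ccc extension of a model of
$2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$. More generally,
they hold whenever one of \textup{(S)}, \textup{(M)} and \textup{(C)}
is true and $I^{\omega_2}$ is not pseudoradial.
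\begin{enumerate}
\item A compact space is pseudoradial if and only if it is sequentially
compact and cannot be mapped onto $I^{\omega_2}$.
\item A product of non-empty compact pseudoradial spaces is
pseudoradial if and only if it is sequentially compact and at most
$\aleph_1$ factors have more than one point.
\item Every countable product of compact pseudoradial spaces is
pseudoradial.
\item All CSC spaces are pseudoradial if and only if
$\ess\le\aleph_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{cube}, it suffices to work under the more general
hypothesis. A map of a compact space onto $I^{\omega_2}$ is a quotient
map, so no compact pseudoradial space has such a map. This gives
necessity in (1), and Theorem \ref{main} gives sufficiency.

Sufficiency in (2) follows from (1) and Theorem \ref{main}. For
necessity, a compact pseudoradial space is sequentially compact, and a
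product with at least $\aleph_2$ non-trivial factors contains a closed
copy of $2^{\omega_2}$, which maps onto $I^{\omega_2}$. Statement (3)
follows from (2), since sequential compactness is countably productive.

If $\ess\le\aleph_2$, then $I^{\omega_2}$ is not the image of a
sequentially compact space, so all CSC spaces are pseudoradial by (1).
If $\ess>\aleph_2$, then $I^{\omega_2}$ is a CSC space that is not
pseudoradial. This proves (4).
\end{proof}

Thus, in ccc extensions of models of GCH, the exact form of the theorem
of Juh\'asz and Szentmikl\'ossy has $\ess$ in place of $\cee$. The
cardinal $\omega_2$ in (1) cannot be changed. Indeed, in the usual
model of Martin's Axiom and $\cee=\aleph_3$, both $I^{\omega_1}$ and
$I^{\omega_2}$ are sequentially compact, and by (2) only the first is
pseudoradial.

\begin{corollary}\label{allCSC}
Assume either that $\nonM=\aleph_1$, or that $\ess\le\aleph_2$ and one
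of \textup{(S)} and \textup{(C)} holds. Then every CSC space is
pseudoradial, and so is every countable product of CSC spaces.
\end{corollary}

\begin{proof}
Since $\ess\le\nonM$, we have $\ess\le\aleph_2$ in each case. Apply
Proposition \ref{cube} and Theorem \ref{char}.
\end{proof}

Adding uncountably many Cohen reals to any model makes
$\nonM=\aleph_1$. So Corollary \ref{allCSC} contains the theorem of
\v{S}apirovski\u{\i}, and it shows that the Cohen model theorem of
\cite{DJSS} needs no assumption on the ground model.

For countably tight spaces, such as the compact examples in
\cite{DJ}*{Section 2}, we need no bound on $\cee$ or on $\ess$.

\begin{corollary}
Assume one of \textup{(S)}, \textup{(M)} and \textup{(C)}. Then every
countably tight CSC space is pseudoradial, and so is every countable
product of such spaces.
\end{corollary}

\begin{proof}
Quotient maps do not raise tightness, so a countably tight compact
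space cannot be mapped onto $I^{\omega_2}$. Apply Theorem \ref{main}.
\end{proof}

A model with a negative answer to the problem of Gerlits and Nagy must
satisfy $\cee\ge\aleph_3$ by \cite{JS}, and $\nonM\ge\aleph_2$ by
Corollary \ref{allCSC}. By Theorem \ref{main}, either one of the two
factors maps onto $I^{\omega_2}$, or the model has no Suslin tree and
is not a ccc extension of any model of CH. We have not been able to
exclude either possibility.

\begin{question}
Is it a theorem of ZFC that every CSC space which cannot be mapped onto
$I^{\omega_2}$ is pseudoradial?
\end{question}

\begin{question}
Is the product of two compact pseudoradial spaces pseudoradial in every
ccc extension of a model of CH, regardless of the value of
$2^{\aleph_1}$ in the ground model?
\end{question}

\end{document}
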